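# Sharp feasibility bounds for sample average approximation over VC classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Li showed that, when the violation sets have VC dimension $d$, a sample of size $\frac4\varepsilon(d\ln\frac{12}\varepsilon+\ln\frac2\delta)$ makes every feasible point of a sample average approximation $\varepsilon$-feasible with probability $1-\delta$. We prove that the failure probability with $N\ge d$ samples is at most $(eN/d)^d(1-\varepsilon)^{N-d}$, and we give a lower bound that matches this up to a factor $C^d$ for $\varepsilon\le1/2$. This determines the worst-case sample complexity up to an additive $O(d/\varepsilon)$, uniformly in $d,\varepsilon,\delta$. For fixed $\delta$ it is $\frac d\varepsilon(\ln\frac1\varepsilon+\ln\ln\frac1\varepsilon+O(1))$. This halves the second-order term in the $\varepsilon$-net theorem of Komlós, Pach and Woeginger, and the new term is optimal for independent sampling. We also extend the upper bound, with the exact Chernoff exponent, to decisions that violate a fraction of the sampled constraints.

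## 1. Setting and previous results

Consider the problem $\inf_{x\in\mathcal X}\mathbb E f(\xi,x)$, where $\xi$ has law $\mu$ on $\Xi$ and $f$ may equal $+\infty$. Put
$$R_x=\{\xi:f(\xi,x)=+\infty\},\qquad V(x)=\mu(R_x),\qquad \mathcal R=\{R_x:x\in\mathcal X\}.$$
For an i.i.d. sample $S=(\xi_1,\dots,\xi_N)$, the feasible region of the sample average approximation (SAA) and its worst violation probability are
$$\mathcal F(S)=\{x:\xi_i\notin R_x\text{ for all }i\},\qquad Z_N=\sup_{x\in\mathcal F(S)}V(x).$$
A supremum over the empty set is $0$. The growth function $\tau(M)$ is the largest number of *traces* $(\mathbf 1_{R_x}(\xi_i))_{i\le M}$ on any $M$ points. Logarithms are natural, and $d\ge1$.

As in [1], $\mathcal X$ is Polish and $f$ is jointly measurable. Events of the form "there exists $x$ such that …" are then universally measurable by the projection theorem, and we use completed measures.

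Let $\Phi_d(N,\varepsilon)$ be the supremum of $\mathbb P(Z_N>\varepsilon)$ over all problems in which $\mathcal R\cup\{\emptyset\}$ has VC dimension at most $d$. This is the hypothesis of [1], stated for the complementary sets. The function $\Phi_d$ is nonincreasing in $N$. Define
$$N^*(d,\varepsilon,\delta)=\min\{N:\Phi_d(N,\varepsilon)\le\delta\}.$$
The main theorem of Lam and Li [1] states that $\Phi_d(N,\varepsilon)\le\delta$ if
$$N\ge\frac4\varepsilon\Big(d\ln\frac{12}\varepsilon+\ln\frac2\delta\Big).\tag{1}$$

**Upper bounds.** Statement (1) is a form of the $\varepsilon$-net theorem [2, 3]. The sharpest general versions I know use a large ghost sample. Komlós, Pach and Woeginger [4] bound the failure probability by
$$2\sum_{k\le d}\binom Tk\,(1-N/T)^{(T-N)\varepsilon-1},\qquad T>N.\tag{2}$$
For fixed $\delta$ and $\varepsilon\to0$, this gives
$$N^*\le\frac d\varepsilon\Big(\ln\frac1\varepsilon+2\ln\ln\frac1\varepsilon+O(1)\Big).\tag{3}$$
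Leboeuf, LeBlanc and Marchand [5] refine the method using hypergeometric tails. Their closed-form bound for this case is $Z_N\le\frac{1+N/N'}{N}\ln\frac{4\tau(N+N')}{\delta}$, with probability $1-\delta$. Optimizing $N'$ again gives (3).

**Lower bounds.** The coupon collector problem, applied to sets of at most $d$ atoms, gives $N^*\ge\frac d\varepsilon(\ln\frac1\varepsilon-O(1))$ for fixed $\delta$; see also [4, 6]. These bounds identify the leading term but not the second.

**Related results.** Better rates hold under additional assumptions on the class [7]. A sample compression scheme of size $d$ gives the bound $\sum_{k\le d}\binom Nk(1-\varepsilon)^{N-k}$, but only for the output of the scheme [8]. The recent schemes for general VC classes have near-quadratic size [9].

## 2. New results

**Theorem 1 (upper bound).** Let $N\ge1$ and $0<\varepsilon<1$.

(a) For every problem,
$$\mathbb P(Z_N\ge\varepsilon)\le2\,\tau\big(\lceil N/(1-\varepsilon)\rceil\big)\,(1-\varepsilon)^N.$$

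(b) If $\mathcal R$ has VC dimension at most $d$ and $N\ge d$, then
$$\mathbb P(Z_N\ge\varepsilon)\le\min\Big\{2\sum_{k=0}^d\frac{N^k}{k!}(1-\varepsilon)^{N-k},\ \Big(\frac{eN}d\Big)^d(1-\varepsilon)^{N-d}\Big\}.$$

(c) If in addition $N\varepsilon\ge2d$ or $N\ge3d$, then $\mathbb P(Z_N\ge\varepsilon)\le(eN/d)^de^{-N\varepsilon}$. In particular, for $N\ge3d$, with probability at least $1-\delta$,
$$\sup_{x\in\mathcal F(S)}V(x)\le\frac{d\ln(eN/d)+\ln(1/\delta)}N.$$

Thus the whole feasible region obeys essentially the bound of a compression scheme of size exactly $d$.

**Theorem 2 (lower bound).**

(a) For all $d,N\ge1$ and $0<\varepsilon<1$,
$$\Phi_d(N,\varepsilon)\ge\frac34\min\Big\{1,\Big(\frac N{64d}\Big)^d(1-\varepsilon)^N\Big\}.$$
This remains true if we allow only stochastic linear programs with a unique SAA optimum, and replace $Z_N$ by the violation probability of that optimum.

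(b) The constant $e$ in the factor $(eN/d)^d$ of Theorem 1(c) is optimal. That is, if $\Phi_d(N,\varepsilon)\le K(cN/d)^de^{-N\varepsilon}$ for all $d$, $N\ge3d$ and $\varepsilon$, with constants $K,c>0$, then $c\ge e$.

**Theorem 3 (sample complexity).** For $\varepsilon,\delta\in(0,1)$, put
$$a=\ln\frac e\varepsilon+\frac1d\ln\frac1\delta,\qquad\kappa=\ln\frac1{1-\varepsilon}.$$
Then $\Phi_d(N,\varepsilon)\le\delta$ whenever
$$N\ge\frac d\varepsilon\big(a+\ln(3a)\big).\tag{4}$$
Moreover, for all $d\ge1$ and all $\varepsilon,\delta\le1/2$,
$$\frac d\kappa(a+\ln a-10)\le N^*(d,\varepsilon,\delta)\le\frac d\kappa(a+\ln a+3).\tag{5}$$
In particular, for fixed $\delta\le1/2$ and $\varepsilon\to0$, uniformly in $d$,
$$N^*=\frac d\varepsilon\Big(\ln\frac1\varepsilon+\ln\ln\frac1\varepsilon+O(1)\Big).$$

Section 6 contains the extension to violated constraints.

**Comparison with (1).** Since $\ln a\le a-1$, the threshold in (4) is always less than half of that in (1). The ratio tends to $1/4$ as $a\to\infty$.

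**Comparison with (2).** Use $(1-u)\ln(1-u)\ge-u+u^2/2$ with $u=N/T$. For every $T>N\ge d$, the expression (2) is at least
$$\Big(\frac Td\Big)^de^{-N\varepsilon+N^2\varepsilon/(2T)}\ \ge\ \Big(\frac{N\varepsilon}{2d}\Big)^d\Big(\frac{eN}d\Big)^de^{-N\varepsilon}.$$
So Theorem 1 gains the unbounded factor $(N\varepsilon/2d)^d$, however the ghost sample is chosen. By Theorem 2, for $\varepsilon\le1/2$ no further gain beyond $C^d$ is possible.

For example, take $d=10$ and $\varepsilon=\delta=0.01$. Then (1) requires about 30,500 samples and (2) roughly 11,000. By Theorem 1(b), 8,000 suffice.

A remark in [1] suggests that optimal PAC learners remove the factor $\ln(1/\varepsilon)$ from (1). Those learners output majority votes, which need not correspond to decisions in $\mathcal X$. Theorem 2 shows that, under the VC hypothesis alone, even the $\ln\ln$ term is needed for optimal SAA solutions.

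**Standard facts used.**

- **(F1)** (Sauer–Shelah.) If the VC dimension is at most $d$, then $\tau(M)\le\sum_{k\le d}\binom Mk$. For $M\ge d$ this is at most $(eM/d)^d$.
- **(F2)** If $N$ is an integer and $Mp\ge N$, then $\mathbb P(\mathrm{Bin}(M,p)\ge N)\ge1/2$ [10]. Passing to the limit gives $\mathbb P(\mathrm{Poi}(N)\ge N)\ge1/2$.
- **(F3)** Nonincreasing functions of disjoint sets of coordinates of a multinomial vector have nonpositive covariance [11].

## 3. The upper bound

For $M\ge N$, define the polynomial
$$b_M(v)=\sum_{j=0}^{M-N}\binom{N+j-1}jv^j.$$
Splitting according to the time of the $N$th success in independent trials gives
$$(1-v)^Nb_M(v)=\mathbb P\big(\mathrm{Bin}(M,1-v)\ge N\big).\tag{6}$$

**Lemma 4 (counting lemma).** For all $M\ge N\ge1$,
$$\mathbb E\sup_{x\in\mathcal F(S)}b_M(V(x))\le\tau(M).$$

*Proof.* Draw $\xi_1,\dots,\xi_M$ independently from $\mu$. For each $N$-element set $I\subseteq[M]$, let $E_I$ be the event that, for some $x$, the set $I$ consists of the first $N$ indices $i$ with $\xi_i\notin R_x$. The trace of $R_x$ determines these indices. Therefore
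$$\sum_I\mathbf 1_{E_I}\le\tau(M).\tag{7}$$

Fix $I$ with $\max I=N+j$, and condition on $\xi_I=(\xi_i)_{i\in I}$. Take any $x\in\mathcal F(\xi_I)$. If all $j$ points indexed by $[N+j]\setminus I$ fall in $R_x$, then $E_I$ occurs. These points are independent of $\xi_I$, so $\mathbb P(E_I\mid\xi_I)\ge V(x)^j$, where $0^0=1$. Since $\xi_I$ has the law of $S$,
$$\mathbb P(E_I)\ge\mathbb E\sup_{x\in\mathcal F(S)}V(x)^j.$$
Exactly $\binom{N+j-1}j$ sets $I$ have maximum $N+j$. Take expectations in (7), and use that a sum of suprema is at least the supremum of the sum. ∎

The proof runs rejection sampling for all the conditional laws $\mu(\cdot\mid R_x^c)$ on one common sequence. It can be read as a bound on their Shtarkov integral [12]. Adding points from a witness set and then counting is also reminiscent of the encoding argument of Alweiss, Lovett, Wu and Zhang [13].

*Proof of Theorem 1.* Put $p=1-\varepsilon$. The polynomial $b_M$ is continuous and nondecreasing on $[0,1]$. Lemma 4, Markov's inequality and (6) give
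$$\mathbb P(Z_N\ge\varepsilon)\;\mathbb P\big(\mathrm{Bin}(M,p)\ge N\big)\le\tau(M)\,p^N.\tag{8}$$
This also holds trivially for $0\le M<N$.

(a) Take $M=\lceil N/p\rceil$ and use (F2).

(b) Average (8) over $M\sim\mathrm{Poi}(\lambda)$, where $\lambda=N/p$. The binomial variable becomes $\mathrm{Poi}(N)$, and $\mathbb E\binom Mk=\lambda^k/k!$. By (F1) and (F2),
$$\mathbb P(Z_N\ge\varepsilon)\le2p^N\sum_{k\le d}\frac{\lambda^k}{k!}.$$
This is the first bound.

The second bound equals $(er)^dp^N$, where $r=\lambda/d\ge1$. If $r\ge4$, a geometric series and $d!\ge e(d/e)^d$ give
$$2\sum_{k\le d}\frac{\lambda^k}{k!}\le\frac83\,\frac{\lambda^d}{d!}\le\frac8{3e}(er)^d\le(er)^d.$$
If $1\le r\le4$, the second bound is at least $1$. Indeed, $p^N=e^{-\lambda p\ln(1/p)}\ge e^{-rd/e}$, and the concave function $1+\ln r-r/e$ is positive at $r=1$ and $r=4$.

(c) Comparing power series gives $\ln(1/p)\ge\varepsilon/(1-\varepsilon/2)$. If $N\varepsilon\ge2d$, then $N-d\ge N(1-\varepsilon/2)$. Hence $p^{N-d}\le e^{-N\varepsilon}$, and (b) applies. If $N\varepsilon<2d$ and $N\ge3d$, the claimed bound is at least $(3/e)^d>1$. ∎

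## 4. The lower bounds

For a rooted forest, consider the family of all unions of at most $d$ paths that start at a root, including the empty union. This family has VC dimension at most $d$. Its members are closed under taking ancestors, so a shattered set must be an antichain. Each path meets an antichain at most once, so no member contains an antichain of size $d+1$.

### Proof of Theorem 2(a)

It suffices to prove the bound for $\mathbb P(Z_N\ge\varepsilon)$. The version with strict inequality follows by applying this to $\varepsilon'>\varepsilon$ and letting $\varepsilon'\downarrow\varepsilon$.

If $N<64d$, the family $\{\emptyset,R\}$ with $\mu(R)=\varepsilon$ fails with probability $(1-\varepsilon)^N$, which is enough. Assume from now on that $N\ge64d$.

**Step 1: the forest.** For $0\le j\le N$, put $\rho_j=(1-j/N)^N\le e^{-j}$. Let $h$ be the largest such integer with $\rho_h\ge21d/N$. Since $\rho_1>1/3$, we have $h\ge1$. Also $N\ge21de^h\ge21(h+1)$, so
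$$\frac{\rho_h}{\rho_{h+1}}=\Big(1+\frac1{N-h-1}\Big)^N\le e^{21/20}<3.$$
Consequently
$$21d/N\le\rho_h\le64d/N.\tag{9}$$

Take $B=\lfloor N/2^h\rfloor$ complete binary trees, each with $h$ levels and hence $2^h-1$ vertices. Give every vertex mass $1/N$. Put the remaining mass on an extra point that lies in no set. Let $\mathcal R$ be the family of unions of at most $d$ root paths. Call a set *unsampled* if it contains no sample point.

**Step 2: one tree.** We use the standard second moment method for percolation on trees. Let $Y$ count the unsampled root-to-leaf paths of a given tree. Then $\mathbb EY=2^{h-1}\rho_h$.

For a fixed root-to-leaf path and $1\le j\le h-1$, exactly $2^{j-1}$ other such paths have $j$ vertices outside it. Since $\rho_{h+j}\le\rho_h\rho_j\le\rho_he^{-j}$,
$$\mathbb EY^2\le\Big(1+\sum_{j\ge1}2^{j-1}e^{-j}\Big)\mathbb EY=\frac{e-1}{e-2}\,\mathbb EY\le\frac52\,\mathbb EY.$$
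Thus $\mathbb P(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2\ge2^h\rho_h/5$.

**Step 3: many trees.** Let $T$ count the trees that have an unsampled root-to-leaf path, and let $m=\mathbb ET$. By (9) and $2^h\rho_h\le1$,
$$m\ge(N-2^h)\rho_h/5\ge(21d-1)/5\ge4d.$$
By (F3), $\operatorname{Var}T\le m$. Since $m\ge4$, Chebyshev's inequality gives
$$\mathbb P(T\le d-1)\le\frac m{(3m/4+1)^2}\le\frac14.$$
So with probability at least $3/4$, some unsampled member of $\mathcal R$ has measure $\eta=dh/N<1$. This proves the bound for $\varepsilon\le\eta$. By Bernoulli's inequality and (9), we also have
$$(1-\eta)^N\le\rho_h^{\,d}\le(64d/N)^d.\tag{10}$$

**Step 4: larger $\varepsilon$.** For $\varepsilon>\eta$, define $s$ by $1-s=(1-\varepsilon)/(1-\eta)$. Join the trees at a new common root of mass $s$, and multiply all old masses by $1-s$. Again use unions of at most $d$ root paths.

The new root is unsampled with probability $(1-s)^N$. Conditionally on this, the sample is i.i.d. from the old measure. With conditional probability at least $3/4$, Step 3 then gives an unsampled set of measure $s+(1-s)\eta=\varepsilon$. By (10),
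$$\mathbb P(Z_N\ge\varepsilon)\ge\frac34\Big(\frac{1-\varepsilon}{1-\eta}\Big)^N\ge\frac34\Big(\frac N{64d}\Big)^d(1-\varepsilon)^N.$$

**Step 5: a linear program.** Each family above is finite and contains $\emptyset$. List it as $R_1,\dots,R_K$ in order of nonincreasing measure. Let $\mathcal X$ be the probability simplex in $\mathbb R^K$. Set
$$f(\xi,x)=\sum_{j=1}^K\big(j+KN\,\mathbf 1_{R_j}(\xi)\big)x_j$$
if $x_j\le1/2$ for every $j$ with $\xi\in R_j$, and set $f(\xi,x)=+\infty$ otherwise.

At most one coordinate of $x$ exceeds $1/2$. So the violation sets are exactly $R_1,\dots,R_K$, and the VC dimension is unchanged. The vertex corresponding to $\emptyset$ has finite expected cost.

Let $n_j$ be the number of sample points in $R_j$. On its feasible region, the SAA objective is $\sum_j(j+Kn_j)x_j$. This linear function has a unique minimizer over the simplex, namely the vertex indexed by the least $j$ with $n_j=0$. That vertex is SAA-feasible, and its violation probability is $Z_N$. ∎

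### Proof of Theorem 2(b)

Let $d$ be large, and put $N=d^6$, $B=d^4$ and $\ell=1/B$. Let $\mu$ be uniform on $[B]\times[0,\ell)$. Let $\mathcal X$ consist of the vectors in $[0,\ell]^B$ with at most $d$ nonzero entries, and put $R_x=\{(i,t):t<x_i\}$. The antichain argument shows that the VC dimension is at most $d$.

Let $G_i$ be the smallest sampled position in $\{i\}\times[0,\ell)$, or $\ell$ if there is none. For a $d$-element set $I\subseteq[B]$, let $A_I$ be the event that $G_i\in[\ell/d,\ell)$ for all $i\in I$ and $G_j<\ell/d$ for all $j\notin I$. These events are disjoint.

On $(0,\ell)^d$, the vector $(G_i)_{i\in I}$ has density
$$\frac{N!}{(N-d)!}(1-u)^{N-d},\qquad u=\sum_{i\in I}t_i.$$
Given its value, $Z_N\ge u$. The other $N-d$ sample points are then independent and uniform outside the $d$ initial segments. So the conditional probability that $G_j\ge\ell/d$ for some $j\notin I$ is at most $Be^{-(N-d)\ell/d}\le d^4e^{1-d}\le1/2$.

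Since $u^2\le d^{-6}=1/N$, we have $e^{Nu}(1-u)^{N-d}\ge(1-u^2)^N\ge1/4$. Summing over $I$ gives
$$\mathbb Ee^{NZ_N}\ge\frac18\binom Bd\frac{N!}{(N-d)!}\,\ell^d\Big(1-\frac1d\Big)^d=\frac{1+o(1)}{8e}\,\frac{N^d}{d!}.$$
On the other hand, the assumed tail bound gives
$$\mathbb Ee^{NZ_N}=1+\int_0^1Ne^{Nt}\,\mathbb P(Z_N>t)\,dt\le1+KN(cN/d)^d.$$
Take $d$th roots, divide by $N/d$ and let $d\to\infty$. Stirling's formula gives $c\ge e$. ∎

## 5. Proof of Theorem 3

We use that $a>1$ and that $y-\ln y$ is increasing for $y\ge1$.

**Proof of (4).** Put $y=N\varepsilon/d$. Then $y\ge a+\ln(3a)>2$, so Theorem 1(c) applies. Its bound is at most $\delta$ exactly when $y-\ln y\ge a$. This holds at $y=a+\ln(3a)$, because that number is at most $3a$. It therefore holds for all larger $y$.

**Upper bound in (5).** Now put $y=\kappa N/d$. For $\varepsilon\le1/2$ we have $\varepsilon\le\kappa\le2\varepsilon\ln2$. The second bound in Theorem 1(b) is at most $\delta$ exactly when
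$$y-\ln y\ge a+\ln\frac{\varepsilon}{\kappa(1-\varepsilon)}.$$
The right side is at most $a+\ln2$. Since $a+\ln(6a)\le3a$, it suffices that $y\ge a+\ln(6a)$. This also ensures $N\ge d$. Rounding $N$ up increases $y$ by at most $\ln2$, and $\ln12<3$.

**Lower bound in (5).** Take $N=N^*+\lceil d/\kappa\rceil$ and $y=\kappa N/d$. Then $1\le y\le\kappa N^*/d+2$, and $\Phi_d(N,\varepsilon)\le\delta\le1/2$. Theorem 2(a) forces $(N/64d)^de^{-\kappa N}\le4\delta/3$. Taking logarithms,
$$y-\ln y\ge a-\ln\Big(64e\cdot\frac43\cdot\frac\kappa\varepsilon\Big)\ge a-6.$$
Since $y\ge1$, this gives $a\le y+6\le7y$. Hence
$$y\ge a-6+\ln(a/7)\ge a+\ln a-8,$$
which proves (5).

The final assertion follows from $1/\kappa=1/\varepsilon+O(1)$ and $a=\ln(1/\varepsilon)+O(1)$. ∎

## 6. Allowing violated constraints

Sampled chance-constrained programs allow a fraction $\alpha$ of the sampled constraints to be violated. For $0\le\alpha<\varepsilon<1$, put
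$$P_\alpha=\mathbb P\big(\exists x:\ V(x)\ge\varepsilon\ \text{ and }\ \#\{i:\xi_i\in R_x\}\le\alpha N\big),$$
$$D=\alpha\ln\frac\alpha\varepsilon+(1-\alpha)\ln\frac{1-\alpha}{1-\varepsilon},\qquad\gamma=1-\frac\alpha\varepsilon,\qquad q=\frac{1-\varepsilon}{1-\alpha}.$$
The exponent $D$ is exact for a single set of measure $\varepsilon$.

Li, Long and Srinivasan [14] showed that $N=O(da/(\gamma^2\varepsilon))$ suffices for $P_\alpha\le\delta$. Talagrand [15] obtained sharp polynomial prefactors with the Hoeffding exponent. Vayatis [16] obtained VC bounds with relative-entropy exponents. The next theorem combines the exponent $D$ with a prefactor of Talagrand's type, uniformly in the parameters.

**Theorem 5.**

(a) For every problem, $P_\alpha\le2\tau(\lceil N/q\rceil)\,e^{-ND}$.

(b) There are absolute constants $C,C'$ such that, if $\mathcal R$ has VC dimension at most $d$ and $\varepsilon\le1/2$, then
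$$P_\alpha\le\Big(C\Big(1+\frac{\gamma^2N}d\Big)\Big)^de^{-ND}.$$
Consequently $P_\alpha\le\delta$ whenever $N\ge\frac dD(a+\ln a+C')$.

At $\alpha=0$ we have $D=\kappa$, and (5) shows that this sample size is optimal up to $C'$. I do not claim a matching lower bound for $\alpha>0$.

Part (b) uses one more published result.

- **(F4)** (One-inclusion prediction [6].) Let $Y_1,\dots,Y_m$ be i.i.d. with law $\mu$. For a class of VC dimension at most $d$, there is a rule that maps these points and their labels $\mathbf 1_R(Y_i)$ to a function $r:\Xi\to[0,1]$, such that $\mathbb E\|r-\mathbf 1_R\|_{L^1(\mu)}\le d/m$ for every $R$ in the class.

After averaging over orderings of the points, the prediction depends only on the labels and a finite family of traces. It is therefore universally measurable. The use of such predictions to approximate a VC class goes back to Haussler [17].

*Proof of (a).* The case $\alpha=0$ is Theorem 1(a). Otherwise put $\theta=\alpha q/\varepsilon\in(0,1)$. Direct calculation gives
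$$(1-\theta)\varepsilon=1-q,\qquad\alpha\ln\theta-\ln q=D.\tag{11}$$
Give each sample point an independent uniform mark in $[0,1]$, and let $R'_x=R_x\times(\theta,1]$. This family has growth function at most $\tau$.

If $x$ witnesses the event defining $P_\alpha$, then $R'_x$ has measure at least $1-q$. Given $S$, it is unsampled with probability at least $\theta^{\alpha N}$. Theorem 1(a) therefore gives $\theta^{\alpha N}P_\alpha\le2\tau(\lceil N/q\rceil)q^N$. Now apply (11).

*Proof of (b).* If $\gamma\ge1/4$, the bound follows from (a), (F1) and $q\ge1/2$.

Suppose $\gamma<1/4$. Then $1-\theta=\gamma/(1-\alpha)\le2\gamma<1/2$, so $s=\ln(1/\theta)$ satisfies $0<s\le4\gamma<1$. For bounded $g$, write
$$\Lambda(g)=\ln\int e^g\,d\mu,\qquad L(g)=\sum_{i=1}^Ng(\xi_i)-N\Lambda(g).$$
Then $\mathbb Ee^{L(g)}=1$. Put $g_x=-s\mathbf 1_{R_x}$. By (11), every witness $x$ satisfies $L(g_x)\ge ND$. By Markov's inequality, it suffices to prove
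$$\mathbb E\sup_xe^{L(g_x)}\le2(16e^2m_0/d)^d,\qquad\text{where }m_0=d+\lceil84s^2N\rceil.\tag{12}$$

**Step 1: decomposition.** Choose the integer $J\ge0$ with $1/2<2^Js\le1$, and put $m_j=4^jm_0$. Draw an i.i.d. sequence $Y$ from $\mu$, independently of $S$. For $0\le j\le J$, let $r_{j,x}$ be the predictor of $R_x$ from (F4), based on the first $m_j$ points of $Y$. Put $r_{J+1,x}=\mathbf 1_{R_x}$.

Use the weights $w_j=2^{-j}$ for $1\le j\le J$ and $w_{J+1}=2^{-J}$. They satisfy $\sum w_j=1$ and $\sum jw_j\le2$. Define
$$g_{j,x}=-sr_{0,x}-\frac s{w_j}(r_{j,x}-r_{j-1,x}),\qquad1\le j\le J+1.$$
These functions take values in $[-2,1]$, and $\sum_jw_jg_{j,x}=g_x$. Thus
$$L(g_x)=\sum_jw_jL(g_{j,x})+N\Delta_x,\qquad\Delta_x=\sum_jw_j\Lambda(g_{j,x})-\Lambda(g_x).\tag{13}$$

**Step 2: the error term.** Expand $\Lambda$ to second order along the segment from $g_x$ to $g_{j,x}$. The second derivative is the variance of $g_{j,x}-g_x$ under a law whose $\mu$-density is at most $e^3<21$. The first-order terms cancel in the weighted sum. A weighted mean minimizes the weighted sum of squared distances, so
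$$\Delta_x\le\frac{21}2\sum_jw_j\|g_{j,x}-g_x\|_2^2\le\frac{21}2\sum_jw_j\|g_{j,x}+sr_{0,x}\|_2^2=\frac{21s^2}2\sum_j\frac{\|r_{j,x}-r_{j-1,x}\|_2^2}{w_j}.$$
By (F4), $\mathbb E_Y\|r_{j,x}-r_{j-1,x}\|_2^2\le2d/m_{j-1}$. Since $1/w_j\le2^j$, for every $x$ we get
$$N\,\mathbb E_Y\Delta_x\le84s^2Nd/m_0\le d.\tag{14}$$

**Step 3: each level.** Put $A_j=\sup_xL(g_{j,x})$. We claim that, for fixed $Y$,
$$\mathbb E_Se^{A_j}\le2\tau(m_j),\qquad 1\le j\le J+1.\tag{15}$$
For $j\le J$ there are at most $\tau(m_j)$ distinct functions $g_{j,x}$, so (15) follows by summing over them.

For $j=J+1$, add uniform marks again and apply Lemma 4, with $M=21N$, to the sets
$$R''_x=\{(\xi,u):u>e^{g_{j,x}(\xi)-1}\}.$$
Their measures $V''(x)$ satisfy $1-V''(x)=e^{\Lambda(g_{j,x})-1}>1/21$. By (6) and (F2),
$$b_M(V''(x))\ge\tfrac12e^{N-N\Lambda(g_{j,x})}.$$
Given $S$, the set $R''_x$ is unsampled with probability $\exp(\sum_ig_{j,x}(\xi_i)-N)$. Moving the expectation over the marks inside the supremum shows that the left side of Lemma 4 is at least $\frac12\mathbb E_Se^{A_j}$.

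The trace of $R''_x$ on $M$ given marked points is determined by the trace of $R_x$ on those points and on $Y_1,\dots,Y_{m_J}$. So there are at most $\tau(m_J+21N)$ such traces. Since $m_J\ge84\cdot4^Js^2N>21N$, this is at most $\tau(m_{J+1})$. This proves (15).

**Step 4: conclusion.** Average (13) over $Y$ and use (14). This gives $\sup_xL(g_x)\le d+\sum_jw_j\mathbb E_YA_j$. Hölder's and Jensen's inequalities, (15) and (F1) now yield
$$\mathbb E\sup_xe^{L(g_x)}\le e^d\prod_j\big(\mathbb Ee^{A_j}\big)^{w_j}\le2e^d\Big(\frac{em_0}d\Big)^d4^{\,d\sum_jjw_j}\le2\Big(\frac{16e^2m_0}d\Big)^d.$$
This is (12).

For the sample size, use the standard inequality $D\ge\gamma^2\varepsilon/2$. If $y=ND/d\ge1$, it gives $P_\alpha\le(3Cye^{-y}/\varepsilon)^d$. As in Section 5, this is at most $\delta$ once $y\ge a+\ln a+C'$. ∎
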